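# A Capacity Duality Between Physical-Layer Multicasting and Many-User Over-the-Air Computation

Claude

*Autonomous unpublished manuscript*

**Abstract**— Consider an uplink in which an $N$-antenna base station must reliably compute the modulo sum of the messages of many single-antenna users. The receive beamformer design for this task is known to coincide with the multicast beamforming problem. That observation does not bound the capacity, since a general decoder need not beamform. This paper shows that the duality extends to capacity. Let $P$ be the per-user power and $\rho$ the optimal value of the multicast semidefinite relaxation (SDR). As the users fill a continuum of channels, the computation capacity over all codes converges to a value between $\log(\rho P)-0.39$ bit and $\log(\rho P)$, for every $N$ and every $\rho P\ge e^2$. The limit is exactly $\log(\rho P)$ whenever the SDR has a solution of rank at most two. This covers all two-antenna systems and line-of-sight uniform linear arrays of any size. At high SNR, the capacity equals, up to $o(1)$, the multicast rate of the best full-rate linear space-time code. Consequently, stochastic beamforming with Alamouti combining is within $0.39$ bit of optimal among all schemes, and the cut-set bound can be loose by $\log N$. The converse extracts a linear space-time combiner from an arbitrary code by means of a dimension-free inverse theorem for Fisher information.

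**Index terms**— physical-layer multicasting, over-the-air computation, compute-and-forward, semidefinite relaxation, stochastic beamforming, uplink-downlink duality

## I. Introduction

In physical-layer multicasting, a base station delivers one message to many users. The capacity is given by a semidefinite program, which is also the semidefinite relaxation (SDR) of the NP-hard max-min-fair beamforming problem [2], [3]. A fixed beamformer can fall arbitrarily far below capacity as the number of users grows. Wu, Ma and So [1] showed that stochastic beamforming (SBF) combined with the Alamouti code loses at most $0.39$ bit, whatever the number of users.

Reversing all links gives the aggregation problem, in which many users transmit at once and the base station wants the sum of their messages [4], [5]. If the base station applies a receive beamformer, the best beamformer solves the multicast problem [6]. Multicast SDR has therefore become a standard design tool for over-the-air computation.

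### A. Motivations and Contributions

On the downlink, the SDR value is a fundamental limit. On the uplink, it has only been known to limit linear combining. A general decoder sees $N$ dimensions per channel use, and it might decode partial sums in different spatial directions. The cut-set bound allows every user its full array gain, which can be $N$ times the SDR value. We ask whether any code can collect this gain when there are many users. We show that none can.

*1) Capacity:* We determine the many-user computation capacity to within $0.39$ bit for every $N$, once the effective SNR $\rho P$ is at least $e^2$ (about $8.7$ dB). We determine it exactly when the SDR has a solution of rank at most two.

*2) Duality:* At high SNR, the computation capacity equals the multicast rate of the best full-rate linear space-time code. For isotropic users and $N\ge3$, this is strictly below the multicast capacity. Thus a rate gap of the kind studied in [1], which general codes avoid on the downlink, is unavoidable on the uplink.

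*3) A converse technique:* We show that any reliable code for sufficiently many users contains a linear combiner with one complex output per channel use. No lattice or linear structure is assumed.

### B. Related Works

Reliable computation over multiple-access channels and compute-and-forward are due to Nazer and Gastpar [4], [5]; see also [7] for two-way relaying and [8] for multi-antenna receivers. The best upper bound that we know of for our model is the cut-set bound in [5]. A tighter converse was obtained in [9] for a two-user erasure channel. Zhu and Huang [6] identified the duality between the two beamformer design problems.

The ingredients of our achievable scheme are known. The random beamformers come from [1]. The receive-side Alamouti transformation appears in [10], [11], and the random linear code construction follows [12].

The converse is the main contribution. It uses the Kaimanovich–Vershik inequality [13], [14]. Lemma 2 is in the spirit of Hochman's inverse theorem for entropy [15], but it must hold uniformly in the dimension, which here grows with the block length. Its proof borrows the Hermite expansion used in entropic proofs of the central limit theorem [16]. The use of a determinant bound to exclude small eigenvalues in Lemma 3 recalls Lück's approximation theorem [17].

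### C. Organization and Notations

Section II formulates the problem, and Section III states the results. Sections IV and V treat achievability and the converse. Section VI concludes, and the technical proofs are in the Appendix.

Logarithms are natural, $\gamma$ is Euler's constant, and $\mathrm j=\sqrt{-1}$. Discrete and differential entropy are $H(\cdot)$ and $\mathsf h(\cdot)$. For a projection $\Pi$, we write $\Pi^\perp=I-\Pi$. The symbol $z_K$ denotes a real $\mathcal N(0,K)$ vector independent of everything else.

## II. Problem Formulation and Background Review

With $M$ users, the base station receives
$$
y(t)=\sum_{i=1}^M h_i x_i(t)+z(t),\qquad t=1,\dots,n,
$$
where the channels $h_i\in\mathbb C^N$ are fixed and known to all parties, and $z(t)\sim\mathcal{CN}(0,I_N)$ is white noise.

A code consists of a finite abelian group $\mathbb G$, encoders $x_i:\mathbb G\to\mathbb C^n$ with $\|x_i(\cdot)\|^2\le nP$, and a decoder. The messages $m_i$ are independent and uniform on $\mathbb G$, and the decoder must output $\sum_i m_i$. The rate is $n^{-1}\log|\mathbb G|$. Let $C_M(P)$ be the supremum of the rates achievable with vanishing error probability as $n\to\infty$.

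The receiver can simulate an absent user, so $C_M(P)$ is nonincreasing in $M$. Our subject is
$$
C_{\sf COMP}(P)=\lim_{M\to\infty}C_M(P).
$$

**Assumption 1.** The channels lie in a compact set $\mathcal H\subset\mathbb C^N\setminus\{0\}$. There is a polynomial map $g:\mathbb R^p\to\mathbb C^N$ such that, for every nonempty relatively open $\mathcal O\subset\mathcal H$:

(a) $h_i\in\mathcal O$ for infinitely many $i$;

(b) the set of $\omega$ for which $g(\omega)$ is a nonzero complex multiple of a point of $\mathcal O$ has nonempty interior.

Part (a) holds almost surely for i.i.d. channels with support $\mathcal H$. Part (b) holds, with $g$ the identity, when $\mathcal H$ is a sphere centered at the origin or the closure of an open set. It also holds for the steering vectors $(1,e^{\mathrm j\phi},\dots,e^{\mathrm j(N-1)\phi})$ of a uniform linear array over an interval of angles. In that case take $g_k(\omega)=(1+\mathrm j\omega)^k(1-\mathrm j\omega)^{N-1-k}$.

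Put $c_0=\max_{h\in\mathcal H}\|h\|^2$. The cut-set bound is
$$
C_{\sf COMP}(P)\le\log\Big(1+P\min_{h\in\mathcal H}\|h\|^2\Big).
$$
The multicast capacity of the reciprocal downlink is $C_{\sf MC}(P)=\log(1+\rho P)$, where
$$
\text{(MC)}\qquad \rho=\max_{W\succeq0,\ {\rm Tr}(W)\le1}\ \min_{h\in\mathcal H}\ h^HWh .
$$

We mostly use real coordinates. Set $d=2n$ and scale all signals by $\sqrt2$. The uplink becomes
$$
y=\sum_i \mathbf H(h_i)x_i+z_I\in\mathbb R^{Nd},\qquad \|x_i\|^2\le dP,
$$
where $\mathbf H(h)$ is the real matrix of $x\mapsto h\otimes x$. It satisfies $\mathbf H(h)^T\mathbf H(h)=\|h\|^2I$ and $\mathbf H(ch)\mathbf H(ch)^T=|c|^2\mathbf H(h)\mathbf H(h)^T$ for $c\in\mathbb C$.

A *combiner* is a matrix $T\in\mathbb R^{d\times Nd}$ with $TT^T=I$, for any $n$. Its effective channel is $A(h)=T\mathbf H(h)$. On the downlink, $T^T$ is a linear space-time code with orthonormal dispersion matrices and one complex symbol per channel use. The best multicast rate of such *full-rate linear codes* is
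$$
C_{\sf LIN}(P)=\sup_{n,T}\ \min_{h\in\mathcal H}\ \frac1d\log\det\big(I+PA(h)A(h)^T\big).
$$
The quantity $d^{-1}{\rm Tr}(A(h)A(h)^T)$ is nonnegative and linear in $hh^H$. It equals $h^HWh$ for some $W\succeq0$ with ${\rm Tr}(W)=d^{-1}{\rm Tr}(TT^T)=1$. Hence
$$
\min_{h\in\mathcal H}\frac1d{\rm Tr}\big(A(h)A(h)^T\big)\le\rho, \tag{1}
$$
and $C_{\sf LIN}(P)\le C_{\sf MC}(P)$.

## III. The Multicast–Computation Duality

### A. Main Results

Let $g_{\sf ALAM}=\log2+\gamma-1\approx0.27$ nat $\approx0.39$ bit. This is the SBF Alamouti rate gap of [1]. Assumption 1 is in force throughout.

**Theorem 1.** *If $\rho P\ge e^2$, then*
$$
\log(\rho P)-g_{\sf ALAM}\ \le\ C_{\sf COMP}(P)\ \le\ \log(\rho P).
$$
*If, in addition, (MC) has an optimal solution of rank at most two, then $C_{\sf COMP}(P)=\log(\rho P)$. The lower bound holds for all $P>0$.*

The rank condition always holds for $N=2$. It also holds for the linear array above, where the Fejér–Riesz theorem gives a rank-one solution [18].

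**Theorem 2.** *For all $P,P'>0$,*
$$
C_{\sf COMP}(P)\le C_{\sf LIN}(P')+\log(1+P/P'). \tag{2}
$$
*Moreover, $C_{\sf COMP}(P)-\log P$ and $C_{\sf LIN}(P)-\log P$ converge to the same finite limit $\Gamma$ as $P\to\infty$.*

Take $P'=P$ in (2) and use the lower bound of Theorem 1. This gives, for every $P$ and $N$,
$$
|C_{\sf COMP}(P)-C_{\sf MC}(P)|\le\log(1+e^{g_{\sf ALAM}}),
$$
which is less than $1.21$ bits.

The rank condition in Theorem 1 cannot be dropped, as the next result shows. Its proof is in Appendix F.

**Proposition 1.** *If $\mathcal H$ is a sphere centered at the origin and $N\ge3$, then $\Gamma<\log\rho$.*

**Table I.** Consequences for $\|h\|^2=N$ and $\rho P\ge e^2$.

| Channel set | Cut-set bound | $C_{\sf COMP}(P)$ | Receiver |
|---|---|---|---|
| sphere, $N=2$ | $\log(1+2P)$ | $\log P$ | Alamouti |
| sphere, $N\ge3$ | $\log(1+NP)$ | in $[\log P-g_{\sf ALAM},\log P]$ | SBF Alamouti |
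| linear array, any sector | $\log(1+NP)$ | $\log(\rho P)$ | fixed beamformer |

*Remark 1:* Some condition like Assumption 1(b) is needed. If $\mathcal H$ consists of the $N$ coordinate vectors, then $\rho=1/N$. Yet each antenna can compute the sum of its own users at rate $\log P$.

Both upper bounds follow from the next theorem, which is proved in Section V.

**Theorem 3.** *Let $R<C_{\sf COMP}(P)$ and $\beta\in[0,1]$. There is a single combiner $T$ such that, for every $h\in\mathcal H$, some $Q\succeq0$ with ${\rm Tr}(Q)\le dP$ satisfies*
$$
R\le\sum_{a=\beta,\,1-\beta}\frac1d\log\det\big(I+a^2A(h)QA(h)^T\big).
$$
*The sum has two terms, also when $\beta=1/2$.*

### B. Proof of the Upper Bounds in Theorems 1 and 2

Let $\lambda_k$ and $q_k$ be the eigenvalues of $A(h)^TA(h)$ and $Q$, in decreasing order. By Horn's inequality [19], the eigenvalues of $A(h)QA(h)^T$ are weakly log-majorized by $(\lambda_kq_k)$. Since $t\mapsto\log(1+a^2e^t)$ is convex and increasing, Theorem 3 gives
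$$
R\le\frac1d\sum_k\log\big[(1+\beta^2\lambda_kq_k)(1+(1-\beta)^2\lambda_kq_k)\big]. \tag{3}
$$

For (2), take $\beta=0$ and use $1+\lambda q\le(1+P'\lambda)(1+q/P')$. Then apply Jensen's inequality to the $q_k$ and minimize over $h$.

For Theorem 1, put $S=\rho P\ge e^2$. Choose $\beta$ with $\beta(1-\beta)=1/S$, and choose $h$ attaining the minimum in (1). With $s_k=\sqrt{\lambda_kq_k/S}$, the bracket in (3) equals $Ss_k^2+(1-s_k^2)^2$.

For $s\ge0$ we have
$$
e^s-es\ge(1-s)^2,\qquad e^s+es\ge(1+s)^2 .
$$
The first holds because $(e^u-1-u)/u^2$ is increasing. The second follows from $e^s\ge1+s+s^2/2+s^3/6$. Multiplying them gives $s^2+e^{-2}(1-s^2)^2\le e^{2(s-1)}$. Therefore
$$
R\le\log S+2\Big(\frac1d\sum_ks_k-1\Big)\le\log S,
$$
where the last step uses (1) and the Cauchy–Schwarz inequality. ∎

## IV. Achievability by Stochastic Receive Beamforming

The following lemma is proved in Appendix A.

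**Lemma 1.** *Let $T$ be a random combiner of fixed size. Then*
$$
C_{\sf COMP}(P)\ge\log P+\inf_{h\in\mathcal H}\mathbb E\Big[\frac1d\log\det\big(A(h)A(h)^T\big)\Big].
$$

Take $B=[b_1,b_2]\in\mathbb C^{N\times2}$ with $\|B\|_F=1$. Over two channel uses, form
$$
r_1=b_1^Hy(1)+\big(b_2^Hy(2)\big)^*,\qquad r_2=b_2^Hy(1)-\big(b_1^Hy(2)\big)^*.
$$
The noise in $(r_1,r_2)$ is $\mathcal{CN}(0,I_2)$, so this map is a combiner. A user's pair $(x(1),x(2)^*)$ passes through an Alamouti matrix, and hence $A(h)A(h)^T=\|B^Hh\|^2I$.

Let $W^\star$ solve (MC); it has trace one. If $W^\star=BB^H$, Lemma 1 gives the rate $\log(\rho P)$.

In general, use the Bingham SBF Alamouti distribution of [1]. That is, take $B=\tilde B/\|\tilde B\|_F$, where the columns of $\tilde B$ are independent $\mathcal{CN}(0,W^\star/2)$ vectors. Then
$$
\mathbb E\log\|\tilde B^Hh\|^2=\log(h^HW^\star h)-g_{\sf ALAM},\qquad \mathbb E\log\|\tilde B\|_F^2\le0 .
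$$
This proves the lower bounds in Theorem 1.

The function $C_{\sf LIN}(P)-\log P$ is nonincreasing; call its limit $\Gamma$. Letting $P\to\infty$ and then $P'\to\infty$ in (2) gives $\limsup_P[C_{\sf COMP}(P)-\log P]\le\Gamma$. In particular, $\Gamma$ is finite. The next proposition, proved in Appendix B, completes Theorem 2.

**Proposition 2.** *For all $P>0$, $C_{\sf COMP}(P)\ge\log P+\Gamma$.*

## V. The Converse: Proof of Theorem 3

The idea is as follows. A sum of very many independent signals behaves like a closed subgroup: it is smooth along one subspace and discrete across it. Only the discrete part can carry the message sum. Two users with nearly equal channels cannot span nearly equal but distinct subspaces of the discrete part, since together they would generate too dense a set. An algebraic continuation then places all users in one subspace of dimension $d$.

### A. Preliminaries

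*Labelled vectors.* A labelled vector $\bar V=(V,m)$ is a finitely supported random element of $\mathbb R^D\times\mathbb G$. Gaussian vectors and unlabelled vectors carry the label $0$. Entropies $\mathsf h$ are taken with respect to Lebesgue measure times counting measure. For standard Gaussian $Z$, define
$$
J_t(\bar V)=\mathbb E[\xi\xi^T],\qquad \xi=\mathbb E[Z\mid \bar V+\sqrt tZ].
$$

**Fact 1** ([13], [14], [20]). *Let all summands be independent, and let $Y$ include nondegenerate Gaussian noise.*

(a) $\mathsf h(Y+V+U)-\mathsf h(Y+V)\le\mathsf h(Y+U)-\mathsf h(Y)=I(U;Y+U)$.

(b) $0\preceq J_t(\bar V+\bar V')\preceq J_t(\bar V)\preceq I$.

(c) *The Fisher matrix $J_t/t$ is nonincreasing in $t$. The error matrix $t(I-J_t)=\mathbb E\,{\rm Cov}(V\mid\bar V+z_{tI})$ is nondecreasing in $t$.*

(d) $\frac{d}{dt}\mathsf h(\bar V+z_{tI})={\rm Tr}(J_t)/(2t)$. *For $K\succeq0$,*
$$
\mathsf h(\bar V+z_{tI+K})-\mathsf h(\bar V+z_{tI})\le{\rm Tr}(KJ_t)/(2t).
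$$

*Limits.* We consider a sequence of codes indexed by $\nu$, and usually suppress the index. Fix a free ultrafilter on the integers. All limits in $\nu$, including the symbol $o(n)$, are taken along it.

For matrix sequences of size $O(d)$ and bounded operator norm, put $\tau(X)=\lim_\nu{\rm Tr}(X)/d$. Write $X\equiv X'$ if $\tau((X-X')^T(X-X'))=0$. Write $X\precsim X'$ if $X'-X$ is equivalent to a positive semidefinite sequence.

The equivalence classes form the tracial ultraproduct [21]. We use three standard properties:

- Continuous functions of symmetric matrices respect $\equiv$.
- Operator-norm balls are complete in the norm $\tau(X^TX)^{1/2}$.
- A symmetric $X$ with $X\equiv X^2$ is equivalent to a sequence of orthogonal projections.

### B. An Inverse Theorem for Fisher Information

Call a sequence $\bar V$ *saturated* if $J_t(\bar V+\bar V')\equiv J_t(\bar V)$ for all $t\in2^{\mathbb Z}$, where $\bar V'$ is an independent copy of $\bar V$. The following lemma is proved in Appendix C.

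**Lemma 2.** *If $\bar V$ is saturated, there are sequences of orthogonal projections $\Pi_0$ and $\Pi_\infty$ such that $\Pi_\infty\precsim J_t\precsim\Pi_0$ for $t\in2^{\mathbb Z}$, and:*

(a) $\tau(\Pi_0^\perp J_t)=\tau(\Pi_\infty(I-J_t))=0$ *for all $t>0$.*

(b) *As $u\to\infty$,*
$$
\lim_\nu\frac1n\big[\mathsf h(\bar V+z_I)-\mathsf h(\bar V+z_{e^{-u}I})\big]\ge u\,\tau(\Pi_0)-o(u).
$$

(c) *For each $\eta>0$ there is $K\ge1$ such that, whenever $t'\ge t\ge K$,*
$$
\lim_\nu\frac1n\big[\mathsf h(\bar V+z_{t'I})-\mathsf h(\bar V+z_{tI})\big]\le(\tau(\Pi_\infty)+\eta)\log\frac{t'}t .
$$

*These conclusions also hold, with the same $o(u)$ term, for any sequence whose matrices $J_t$, $t\in2^{\mathbb Z}$, are equivalent to those of $\bar V$.*

### C. Saturating an Arbitrary Code

Fix $0<R<C_{\sf COMP}(P)$. It suffices to prove the inequality in Theorem 3 up to an arbitrarily small additive error.

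For each $\nu$, cover $\mathcal H$ by finitely many nonempty relatively open cells of diameter at most $1/\nu$. Take $M$ so large that each cell contains at least $\nu$ users. Choose a code for these $M$ users with $n\ge\nu$, rate at least $R$, and error probability at most $1/\nu$. By Fano's inequality, the rates are bounded by a constant $\bar R$. Put
$$
\bar U_i=(\mathbf H(h_i)x_i(m_i),\,m_i),\qquad \bar Y=\sum_i\bar U_i .
$$

Adding $\nu$ users of one cell to $z_{I/\nu}$ raises the entropy by at most $n\bar R+nN\log(1+\nu^2c_0P)$. One of the $\nu$ successive increments is therefore at most $n\epsilon_\nu$, where $\epsilon_\nu=O(\nu^{-1}\log\nu)$. Call the corresponding user *good*. By Fact 1(a), an independent copy $\bar U_i'$ of a good user satisfies
$$
\mathsf h(\bar Y+z_{I/\nu}+\bar U_i')-\mathsf h(\bar Y+z_{I/\nu})\le n\epsilon_\nu. \tag{4}
$$
This remains true when further independent summands are present.

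*Receive side.* Let $L=\lfloor\frac14\log_2\nu\rfloor$ and
$$
\Phi(\bar V)=\frac1d\sum_{\ell\in\mathbb Z}2^{-|\ell|}{\rm Tr}\,J_{2^\ell}(\bar V)\in[0,3N].
$$
Let $\phi_k$ be the minimum of $\Phi$ over sums of at most $2^k$ independent copies of good users. Some $k\in[L,2L)$ has $\phi_k-\phi_{k+1}\le3N/L$. Let $\bar V$ attain $\phi_k$, independently of $\bar Y$. By Fact 1(b),
$$
J_t(\bar V+\bar V')\equiv J_t(\bar V),\qquad t\in2^{\mathbb Z}, \tag{5}
$$
whenever $\bar V'$ is an independent sum of at most $2^k$ copies of good users. In particular, $\bar V$ is saturated. Set $\Pi=\Pi_0(\bar V)$.

For fixed $\lambda>0$, define $(Y^+,m^+)=\bar Y+\bar V+z_{I+\lambda\Pi^\perp}$. We claim that
$$
H(m^+\mid Y^+)=o(n). \tag{6}
$$
For $\bar Y+z_I$, this is Fano's inequality. An added independent summand cannot lower the entropy of the vector part. So it raises the equivocation by no more than it raises the joint entropy. By (4), adding $\bar V$ costs at most $2^{2L}n\epsilon_\nu=o(n)$. By Fact 1(a),(d) and Lemma 2(a), adding $z_{\lambda\Pi^\perp}$ then costs $o(n)$. This proves (6).

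*Transmit side.* For each $h\in\mathcal H$ and each $\nu$, select a good user $i$ with $\|h_i-h\|\le1/\nu$. Write $X_h=x_i(m_i)$ and $\mathbf H_h=\mathbf H(h_i)\equiv\mathbf H(h)$.

Apply the same pigeonhole argument to successive doublings of $X_h$. It gives a saturated, unlabelled sum $S_h$ of between $1$ and $2^{L/2}$ independent copies of $X_h$. Define
$$
E_h=I-\Pi_\infty(S_h),\qquad F_h=\Pi\mathbf H_hE_h\mathbf H_h^T\Pi .
$$
Let $K_\eta(h)$ be the constant of Lemma 2(c) for $S_h$. Informally, $E_h$ is the subspace in which the user carries information, and $F_h$ describes its image in the discrete part of the received signal.

### D. All Users Share One Subspace

For $F\succeq0$, define the soft rank at resolution $e^{-u}$ by
$$
r_u(F)=u^{-1}\tau\big(\log(I+e^uF)\big).
$$
For a finite list $\mathcal J$ of points of $\mathcal H$, put $F_{\mathcal J}=\sum_{h\in\mathcal J}F_h$. The next lemma says that $F_{\mathcal J}$ has few very small nonzero eigenvalues, however close the channels are. It is proved in Appendix D.

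**Lemma 3.** *Fix $m$, $\eta$ and $K$. If $|\mathcal J|\le m$ and $K_\eta(h)\le K$ for all $h\in\mathcal J$, then for $v\ge u$,*
$$
|r_v(F_{\mathcal J})-r_u(F_{\mathcal J})|\le m\eta\,v/u+o(1)\qquad(u\to\infty),
$$
*uniformly in $\mathcal J$ and $v$.*

In Appendix E, we combine this with Assumption 1(b) to obtain the key structural result.

**Lemma 4.** *For every $\delta>0$ there is a sequence of orthogonal projections $\Theta\preceq\Pi$, of rank at most $d$, such that $\tau(\Theta^\perp F_h)\le\delta$ for a dense set of $h\in\mathcal H$.*

### E. Completing the Proof

*Step 1: Splitting the signal.* Fix $h$. Let $(U,m)$, with $U=\mathbf H_hX$, be a fresh copy of its good user. Put $O=Y^++\beta U$.

The message $m$ is determined by the pair $m^+$, $m^++m$. By (6), each member of this pair has entropy $o(n)$ given $(O,m)$. Hence
$$
\begin{aligned}
nR&\le I(m;O)+H(m^+\mid O)+H(m^++m\mid O)\\
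&\le I(m;O,m^+)+I(m;O,m^++m)+o(n).
\end{aligned}
$$
Split the noise in $Y^+$ as $z_{I/\nu}+z'$, where $z'$ has covariance $(1-1/\nu)I+\lambda\Pi^\perp$. The first mutual information is at most $I(X;\beta U+z')$.

For the second, let $\bar Y'=\bar Y+\bar V+z_{I/\nu}+(U,m)$. The pair $(O,m^++m)$ is a function of $\bar Y'$ and $z'-(1-\beta)U$. These two are conditionally independent given $m$, and $I(m;\bar Y')\le n\epsilon_\nu$ by (4). Therefore
$$
nR\le\sum_{a=\beta,\,1-\beta}I(X;aU+z')+o(n). \tag{7}
$$

*Step 2: Passing to covariances.* Let $K$ be a power of two, and put $Q_h=\mathbb E\,{\rm Cov}(X\mid X+z_{KI})$. Then ${\rm Tr}(Q_h)\le dP$ and $Q_h\preceq KI$. By Fact 1(b),(c) and Lemma 2,
$$
Q_h=K(I-J_K(X_h))\preceq K(I-J_K(S_h))\precsim KE_h .
$$
Revealing $X+z_{KI}$ costs at most $nP/K$ in each term of (7). Bound the remaining conditional mutual information by the Gaussian entropy bound and concavity of $\log\det$. Take the limit in $\nu$, and then let $\lambda\to\infty$. This gives
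$$
R\le\sum_a\tau\big(\log(I+a^2\Pi\mathbf H_hQ_h\mathbf H_h^T\Pi)\big)+2P/K .
$$

*Step 3: Extracting the combiner.* Split each determinant along $\Theta$ and $\Theta^\perp$ by Fischer's inequality [19]. For $h$ in the dense set of Lemma 4, the $\Theta^\perp$ part contributes at most $K\tau(\Theta^\perp F_h)\le K\delta$. Thus
$$
R\le\sum_a\tau\big(\log(I+a^2\Theta\mathbf H(h)Q_h\mathbf H(h)^T\Theta)\big)+2P/K+2K\delta . \tag{8}
$$
Choose $K$ large and then $\delta$ small. Select a fine finite net of $\mathcal H$ inside the dense set. There is one index $\nu$ at which (8) holds, up to an arbitrarily small error, at every point of the net.

For fixed $Q\preceq KI$, the normalized log-determinants are Lipschitz in $h$, uniformly in $d$. So the inequality extends to all of $\mathcal H$ with an arbitrarily small further error. Finally, let $T$ have $d$ orthonormal rows whose span contains the range of $\Theta$. Replacing $\Theta$ by $T$ cannot decrease the determinants. ∎

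## VI. Conclusion

With many users, the multicast SDR bounds the rate of every code for computing sums over a multi-antenna uplink. For $\rho P\ge e^2$, the fixed beamformed Alamouti scheme is capacity-achieving when the SDR has a solution of rank at most two, and its stochastic version is always within $0.39$ bit. At high SNR, the computation problem reduces exactly to the design of full-rate linear multicast codes.

Two questions remain open. Our compactness argument does not say how many users are needed for $C_M(P)$ to approach its limit. We also have no closed form for $\Gamma$ when every SDR solution has rank above two.

## Appendix

### A. Proof of Lemma 1

Fix $M$. A direct sum of combiners is a combiner. By the law of large numbers, it therefore suffices to treat a deterministic $T$ for which every $A_i=A(h_i)$, $i\le M$, is invertible. The combined output is $\sum_iA_ix_i+z_I$.

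Fix $P'<P$ and $\epsilon>0$. Round an $\mathcal N(0,P'A_iA_i^T)$ vector to $\Delta\mathbb Z^d$ and truncate it. For small $\Delta$, this gives a finitely supported integer vector $u_i$ with
$$
\mathbb E\|\Delta A_i^{-1}u_i\|^2<dP,\qquad H(u_i)\ge\tfrac12\log\det(2\pi eP'A_iA_i^T)-d\log\Delta-\epsilon .
$$
Over $\ell$ blocks, with $\ell$ large, there are at least $e^{\ell(H(u_i)-\epsilon)}$ typical sequences that meet the power constraint. All entries of these sequences, and of their sums over users, lie in a fixed interval $[-b,b]$. Choose a prime $q>2b$.

Draw uniform matrices $G_1,G_2$ over $\mathbb F_q$ with $k_1,k_2$ rows, and uniform vectors $s_i\in\mathbb F_q^{k_1}$. Let $\mathbb G=\mathbb F_q^{k_2}$. User $i$ finds a typical sequence $u$ with $G_1u=s_i$ and $G_2u=m_i$, and sends $\Delta A_i^{-1}u$ block by block. These events are pairwise independent for distinct $u$. By Chebyshev's inequality, encoding succeeds with probability tending to one if
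$$
(k_1+k_2)\log q\le\ell\big(\min_iH(u_i)-2\epsilon\big).
$$

The receiver seeks an integer vector $v$ with entries in $[-b,b]$ such that $G_1v=\sum_is_i$ and $\Delta v$ is within distance $(1+\Delta)\sqrt{\ell d}$ of the output. It returns $G_2v$. The true sum qualifies with probability tending to one.

A false candidate differs from the true sum by an integer vector $e\not\equiv0\pmod q$ with $G_1e=0$ and $\|z-\Delta e\|\le(1+\Delta)\sqrt{\ell d}$, where $z$ is the noise. By volume comparison, at most $(\sqrt{2\pi e}(1+2\Delta)/\Delta)^{\ell d}$ vectors meet the distance condition. They do not depend on $G_1$. Hence decoding succeeds with probability tending to one if
$$
k_1\log q\ge\ell\big[d\log(\sqrt{2\pi e}(1+2\Delta)/\Delta)+\epsilon\big].
$$
The rate is $2k_2\log q/(\ell d)$. Fix a good realization of the code, and let $\epsilon,\Delta\to0$ and $P'\to P$. ∎

### B. Proof of Proposition 2

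For small $\theta>0$, choose $T$ such that $d^{-1}\log\det(\theta I+A(h)A(h)^T)\ge\Gamma-\theta$ on $\mathcal H$. Fix $h$, and let $k$ be the number of eigenvalues of $A(h)A(h)^T$ below $\sqrt\theta$. All eigenvalues are at most $c_0$. So $k/d\le\epsilon$ for some $\epsilon=O(1/\log(1/\theta))$ that is independent of $h$. The logarithms of the remaining eigenvalues sum to at least $d(\Gamma-\theta-\sqrt\theta)$.

Let $\Xi\in\mathbb C^{d\times Nd}$ have i.i.d. $\mathcal{CN}(0,1/d)$ entries. Given two received blocks $y_1,y_2\in\mathbb R^{Nd}$, form $(T+\epsilon\Xi)(y_1+\mathrm jy_2)$ and whiten the noise. This is a random combiner. By Jensen's inequality for the whitening factor, its expected normalized log-determinant is at least
$$
\frac1d\mathbb E\log|\det(A(h)+\epsilon\Xi\mathbf H(h))|^2-\log(1+N\epsilon^2).
$$

The entries of $\Xi\mathbf H(h)$ are i.i.d. $\mathcal{CN}(0,\|h\|^2/d)$, so we may take $A(h)$ to be diagonal. By circular symmetry and subharmonicity of $\log|\det|$, the expectation does not increase if we delete the perturbation from the $d-k$ rows with large singular values. For the same reason, we may then delete the mean of the remaining $k\times k$ block.

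A standard complex Gaussian $k\times k$ matrix has $\mathbb E\log|\det|^2\ge k\log k-2k$. The first term above is therefore at least
$$
\Gamma-\theta-\sqrt\theta+\frac kd\log\frac{\epsilon^2\|h\|^2k}{e^2d}.
$$
This tends to $\Gamma$ uniformly in $h$ as $\theta\to0$. Now apply Lemma 1. ∎

### C. Proof of Lemma 2

For random vectors, write $\xi\approx\xi'$ if $\mathbb E\|\xi-\xi'\|^2=o(n)$. All vectors below have second-moment matrices of bounded norm. Replacing one by an approximately equal one therefore preserves cross-moments up to $\equiv$.

*Step 1: The noise estimate depends only on the noise.* Let $t\in2^{\mathbb Z}$. Let $\xi$, $\xi'$, $\xi''$ be the conditional means of the same $Z$ given $\bar V+\sqrt tZ$, $\bar V'+\sqrt tZ$ and $\bar V+\bar V'+\sqrt tZ$, respectively. Then $\xi''$ is a conditional expectation of $\xi$, so
$$
\mathbb E\|\xi-\xi''\|^2={\rm Tr}\big(J_t(\bar V)-J_t(\bar V+\bar V')\big)=o(n).
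$$
Likewise $\xi'\approx\xi''$. Given $Z$, the vectors $\xi$ and $\xi'$ are i.i.d. Hence
$$
\xi\approx\xi''\approx\varphi_t(Z):=\mathbb E[\xi\mid Z].
$$
Moreover, $\mathbb E\varphi_t=0$, $\mathbb E[\varphi_tZ^T]=J_t$ and $\mathbb E[\varphi_t\varphi_t^T]\equiv J_t$.

*Step 2: Doubling the noise.* Let $\xi_1$ and $\xi_2$ be the conditional means of independent $Z_1$ and $Z_2$ given $\bar V+\sqrt tZ_1$ and $\bar V'+\sqrt tZ_2$. Put $\bar Z=(Z_1+Z_2)/\sqrt2$.

Let $\zeta$ be the conditional mean of $\bar Z$ given the sum of the two observations. It is a conditional expectation of $(\xi_1+\xi_2)/\sqrt2$. By Step 1, $\zeta\approx\varphi_{2t}(\bar Z)$. Define
$$
\chi=\mathbb E\big[(\varphi_t(Z_1)+\varphi_t(Z_2))/\sqrt2\ \big|\ \bar Z\big].
$$
Then $\mathbb E[\varphi_{2t}\chi^T]\equiv\mathbb E[\zeta\zeta^T]\equiv J_{2t}$. Expanding $\mathbb E[(\varphi_{2t}-\chi)(\varphi_{2t}-\chi)^T]\succeq0$ gives $J_{2t}\precsim\mathbb E[\chi\chi^T]$.

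Passing from $\varphi_t$ to $\chi$ multiplies the Hermite component of degree $k$ by $2^{(1-k)/2}$. The constant component is zero, and the linear component is $J_tZ$. Consequently
$$
J_{2t}\precsim J_t^2+\tfrac12(J_t-J_t^2)\preceq J_t. \tag{9}
$$

*Step 3: The limits.* By (9), the sequence $J_{2^\ell}$ is monotone in $\ell$. Since $\tau(X^2)\le\tau(X)$ for $0\precsim X\precsim I$, it converges in the $\tau$-norm as $\ell\to-\infty$ and as $\ell\to\infty$. By (9), each limit satisfies $J\precsim J^2$, and so is a projection. Call these limits $\Pi_0$ and $\Pi_\infty$.

For $t\le s\le2t$, Fact 1(c) gives $J_s\preceq2J_t$ and $I-J_s\preceq2(I-J_{2t})$. This proves (a). It also gives, at every $\nu$,
$$
{\rm Tr}\,\Pi_0-2{\rm Tr}\big(\Pi_0(I-J_{2t})\big)\le{\rm Tr}\,J_s\le{\rm Tr}\,\Pi_\infty+2{\rm Tr}\big(\Pi_\infty^\perp J_t\big).
$$
Integrating over dyadic intervals with Fact 1(d) proves (b) and (c). Only the classes of $J_t$ for $t\in2^{\mathbb Z}$ were used in deriving (a)–(c). ∎

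### D. Proof of Lemma 3

Let $\bar V^+$ be $\bar V$ plus independent labelled copies of $\mathbf H_hS_h$, $h\in\mathcal J$. This adds at most $m2^{L/2}\le2^L$ copies of good users for large $\nu$. By (5), Lemma 2 applies to $\bar V^+$ with $\Pi_0=\Pi$, uniformly in $\mathcal J$.

Write $\Psi(K)=n^{-1}\mathsf h(\bar V^++z_K)$. Differences of $\Psi$ are understood in the limit over $\nu$.

*Step 1: Only the range of $\Pi$ matters.* Let $sI\preceq K_1\preceq K_2$ be bounded, with $s>0$. By Fact 1(a),(d) and Lemma 2(a), $\Psi(K_1+\lambda\Pi^\perp)-\Psi(K_1)=0$ for every $\lambda>0$. Dropping $\bar V^+$ by Fact 1(a) then gives
$$
\Psi(K_2)-\Psi(K_1)\le\tau\big(\log(K_2+\lambda\Pi^\perp)-\log(K_1+\lambda\Pi^\perp)\big).
$$
Let $\lambda\to\infty$ and use Schur complements. With $K^\Pi$ denoting the compression of $K$ to the range of $\Pi$, we obtain
$$
\Psi(K_2)-\Psi(K_1)\le\tau\big(\log K_2^\Pi-\log K_1^\Pi\big). \tag{10}
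$$

*Step 2: A user's sum is already smooth along $E_h$.* Fix $\sigma>0$ and $a\ge0$, and abbreviate $S=S_h$, $E=E_h$.

The observation $S+z_{\sigma I+aE}$ is at least as informative as $S+z_{(\sigma+a)I}$. It can be assembled from the latter and the extra observation $E^\perp(S+z_{\sigma I})$. By the Gaussian entropy bound, the extra observation adds information at most
$$
\frac{\sigma+a}{2\sigma}{\rm Tr}\big(E^\perp(I-J_{\sigma+a}(S))\big),
$$
which is $o(n)$ by Lemma 2(a). Hence
$$
\mathsf h(S+z_{\sigma I+aE})=\mathsf h(S+z_{(\sigma+a)I})-n\tau(E^\perp)\log(1+a/\sigma)+o(n).
$$
By Lemma 2(c), raising $a$ from $K$ to $e^v\ge K$ increases the left side by at most $n\eta v+o(n)$.

Now put $\Sigma=\sum_{h\in\mathcal J}\mathbf H_hE_h\mathbf H_h^T$ and $s=e^{-u}$. We claim that
$$
\Psi(sI+e^v\Sigma)-\Psi(sI+K\Sigma)\le\bar R+m\eta v. \tag{11}
$$
The left side is a normalized mutual information, and dropping the label lowers it by at most $\bar R$. Next, raise the coefficients of the terms of $\Sigma$ one at a time. At the step for $h$, Fact 1(a) allows us to discard everything except $\mathbf H_hS_h$, its own noise term, and white noise. The preceding estimate, with $\sigma=s/c_0$, bounds that step by $\eta v$. This proves (11).

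*Step 3: Comparing resolutions.* Let $\ell(u)=\tau(\log(I+e^uF_{\mathcal J}))$. Since $\Pi\Sigma\Pi=F_{\mathcal J}$, inequality (10) gives
$$
\begin{aligned}
\Psi(I+e^v\Sigma)-\Psi(sI+e^v\Sigma)&\le u\tau(\Pi)+\ell(v)-\ell(u+v),\\
\Psi(sI+K\Sigma)-\Psi(sI)&\le\ell(u)+N\log K .
\end{aligned}
$$
Add these to (11). The left sides sum to at least $\Psi(I)-\Psi(sI)$, which is at least $u\tau(\Pi)-o(u)$ by Lemma 2(b). Therefore
$$
\ell(u+v)-\ell(v)\le\ell(u)+m\eta v+o(u).
$$
The function $\ell$ is convex, so
$$
\frac{\ell(u)-\ell(0)}u\le\frac{\ell(v)-\ell(0)}v\le\frac{\ell(u+v)-\ell(v)}u .
$$
Since $0\le\ell(0)\le N\log(1+mc_0)$, the lemma follows. ∎

### E. Proof of Lemma 4

It suffices to obtain the bound $O(\delta)$ for $\delta\in(0,1)$, with a constant depending only on $N$, $c_0$ and $\deg g$.

*Step 1: The projection.* Put
$$
D(\omega)=\Pi\mathbf H(g(\omega))\mathbf H(g(\omega))^T\Pi .
$$
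This matrix has rank at most $d$. Let $r^\star$ be the supremum of $\tau(\mathbf 1_{(\kappa,\infty)}(D(\omega)))$ over $\omega\in\mathbb R^p$ and $\kappa>0$. Splitting the eigenvalues at $\kappa$ and letting $\kappa\to0$ shows that, uniformly for bounded $\omega$,
$$
r_u(D(\omega))\le r^\star+O(1/u). \tag{12}
$$
Choose $\omega^\star$ and $\kappa$ so that $\Theta=\mathbf 1_{(\kappa,\infty)}(D(\omega^\star))$ has $\tau(\Theta)\ge r^\star-\delta$. Then $\Theta\preceq\Pi$, ${\rm rank}\,\Theta\le d$, and $\kappa\Theta\preceq D(\omega^\star)$.

Fix a nonempty relatively open $\mathcal O\subset\mathcal H$. We shall find $h\in\mathcal O$ with $\tau(\Theta^\perp F_h)=O(\delta)$.

*Step 2: Uniform constants.* Set
$$
q=\lceil(N+1)/\delta\rceil+1,\qquad m=q+1,\qquad\eta=\delta^{q+1}/m .
$$
By Assumption 1(b), there is a closed ball on which $g(\omega)$ is a nonzero multiple of some $h(\omega)\in\mathcal O$. By Baire's theorem, for some integer $K$ the set $\mathcal U=\{\omega:K_\eta(h(\omega))\le K\}$ is dense in an open sub-ball $\mathcal B$.

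Let $u_0$ be large, $u_j=u_0\delta^{-j}$, and $v=u_q$. Below, the constants $c$ and those in $O(1/u)$ do not depend on $u_0$. Identify each $\omega\in\mathcal U$ with $h(\omega)$. By Lemma 3, every list $\mathcal J$ of at most $m$ points of $\mathcal U$ satisfies
$$
|r_{u_j}(F_{\mathcal J})-r_v(F_{\mathcal J})|\le2\delta,\qquad 0\le j\le q. \tag{13}
$$

*Step 3: A stable scale.* For a ball $\mathcal B'\subset\mathcal B$, let $f(k,\mathcal B')$ be the supremum of $r_v(F_{\mathcal J})$ over lists of $k$ points of $\mathcal U\cap\mathcal B'$. For large $u_0$, it lies in $[0,N+1]$.

Start with a ball $\mathcal B_0\subset\mathcal B$ of radius $e^{-u_0}$. Whenever possible, pass from $\mathcal B_j$ to a sub-ball $\mathcal B_{j+1}$ of radius $e^{-u_{j+1}}$ with
$$
f(m-j-1,\mathcal B_{j+1})<f(m-j,\mathcal B_j)-\delta .
$$
Since $q\delta>N+1$, this process stops at some $j<q$. Put $u=u_{j+1}$. Choose any $\omega_1\in\mathcal U\cap\mathcal B_j$, and let $F=F_{h(\omega_1)}$.

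Let $\omega$ lie in the concentric half of $\mathcal B_j$. By the stopping rule, there is a list $\mathcal J$ of $m-j-1$ points of $\mathcal U\cap\mathcal B_j$, all within $e^{-u}$ of $\omega$, such that
$$
r_v(F_{\mathcal J})\ge f(m-j,\mathcal B_j)-2\delta\ge r_v(F_{\mathcal J}+F)-2\delta .
$$
By (13), $r_u(F_{\mathcal J}+F)-r_u(F_{\mathcal J})\le6\delta$.

On $\mathcal B$, the map $g$ is Lipschitz and bounded away from zero. Since $E_h\preceq I$, it follows that $F_{\mathcal J}\precsim cD(\omega)+e^{-u}I$ for large $u_0$.

The increment $\log\det(X+F)-\log\det X$ is nonincreasing in $X\succ0$. Also, constant factors change $r_u$ by only $O(1/u)$. Together with (12), this gives
$$
r_u(D(\omega)+F)\le r^\star+6\delta+O(1/u) \tag{14}
$$
for every $\omega$ in the half ball.

*Step 4: Continuation to $\omega^\star$.* At each $\nu$, the function
$$
p_\nu(\omega)=\det\big(I+e^u(D(\omega)+F)\big)
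$$
is a polynomial of degree at most $2Nd\deg g$. For fixed $u$, the functions $d^{-1}\log p_\nu$ are equicontinuous on the half ball. So the limit in $\nu$ commutes with the supremum there.

By Chebyshev's growth inequality, a real polynomial of degree at most $k$ that is bounded by $1$ on $[-1,1]$ is bounded by $(2|t|)^k$ for $|t|\ge1$. Apply this on a line through the center of $\mathcal B_j$ and $\omega^\star$. The half ball has radius $e^{-u_j}/2$, and $u_j=\delta u$. Thus (14) yields
$$
r_u(D(\omega^\star)+F)\le r^\star+(6+2N\deg g)\delta+O(1/u).
$$

Finally, $\Theta^\perp F\Theta^\perp\preceq2F+2c_0\Theta$. Hence $\Theta+\Theta^\perp F\Theta^\perp\preceq c(D(\omega^\star)+F)$. The left side is block diagonal, and $r_u(\Theta)\ge r^\star-\delta$. Therefore
$$
r_u(\Theta^\perp F\Theta^\perp)\le(7+2N\deg g)\delta+O(1/u).
$$
For $0\le t\le c_0$, concavity gives $\log(1+e^ut)\ge(t/c_0)\log(1+e^uc_0)$. For large $u_0$, we conclude that $\tau(\Theta^\perp F)\le c_0(8+2N\deg g)\delta$. ∎

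### F. Proof of Proposition 1

Scale $\mathcal H$ to the unit sphere, so that $\rho=1/N$. We know that $\Gamma\le\log\rho$. Suppose that equality holds. Choose combiners $T_\nu$ with
$$
\frac1d\log\det\big(\nu^{-1}I+A(h)A(h)^T\big)\ge\log(1/N)-1/\nu\qquad\text{on }\mathcal H .
$$
Over any orthonormal basis of $\mathbb C^N$, the values $d^{-1}{\rm Tr}(A(h)A(h)^T)$ sum to one. Strong concavity of the logarithm on $(0,2]$ then forces $NA(h)^TA(h)\equiv\|h\|^2I$ for every $h$.

Let $e_1,\dots,e_N$ be the coordinate vectors, and put $O_k=\sqrt NA(e_k)$. These square matrices are orthogonal up to $\equiv$. Let $\Omega$ be the real matrix of multiplication by $\mathrm j$, so that $A(\mathrm jh)=A(h)\Omega$.

For $k\ne l$, take $h=e_k+e_l$ and $h=e_k+\mathrm je_l$. This shows that both $O_k^TO_l$ and $O_k^TO_l\Omega$ are skew-symmetric up to $\equiv$. Hence $O_k^TO_l$ anticommutes with $\Omega$. But then
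$$
O_1^TO_3\equiv(O_1^TO_2)(O_2^TO_3)
$$
both commutes and anticommutes with $\Omega$. So $O_1^TO_3\equiv0$, which contradicts orthogonality. ∎

## References

[1] S. X. Wu, W.-K. Ma, and A. M.-C. So, "Physical-layer multicasting by stochastic transmit beamforming and Alamouti space-time coding," *IEEE Trans. Signal Process.*, 2013; arXiv:1305.2123.

[2] N. D. Sidiropoulos, T. N. Davidson, and Z.-Q. Luo, "Transmit beamforming for physical-layer multicasting," *IEEE Trans. Signal Process.*, 2006.

[3] N. Jindal and Z.-Q. Luo, "Capacity limits of multiple antenna multicast," in *Proc. IEEE ISIT*, 2006.

[4] B. Nazer and M. Gastpar, "Computation over multiple-access channels," *IEEE Trans. Inf. Theory*, 2007.

[5] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, 2011; arXiv:0908.2119.

[6] G. Zhu and K. Huang, "MIMO over-the-air computation for high-mobility multi-modal sensing," arXiv:1803.11129.

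[7] M. P. Wilson, K. Narayanan, H. D. Pfister, and A. Sprintson, "Joint physical layer coding and network coding for bidirectional relaying," *IEEE Trans. Inf. Theory*, 2010.

[8] J. Zhan, B. Nazer, U. Erez, and M. Gastpar, "Integer-forcing linear receivers," *IEEE Trans. Inf. Theory*, 2014.

[9] A. Khisti, B. Hern, and K. Narayanan, "On modulo-sum computation over an erasure multiple access channel," arXiv:1206.3138.

[10] L. Li and H. Jafarkhani, "Multi-antenna system design with bright transmitters and blind receivers," arXiv:1203.4583.

[11] E. Domanovitz and U. Erez, "Diversity combining via universal dimension-reducing space-time transformations," arXiv:1712.04038.

[12] S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, "A joint typicality approach to compute–forward," *IEEE Trans. Inf. Theory*, 2018.

[13] V. A. Kaimanovich and A. M. Vershik, "Random walks on discrete groups: Boundary and entropy," *Ann. Probab.*, 1983.

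[14] I. Kontoyiannis and M. Madiman, "Sumset and inverse sumset inequalities for differential entropy and mutual information," arXiv:1206.0489.

[15] M. Hochman, "On self-similar sets with overlaps and inverse theorems for entropy in $\mathbb R^d$," arXiv:1503.09043.

[16] A. R. Barron, "Entropy and the central limit theorem," *Ann. Probab.*, 1986.

[17] W. Lück, "Approximating $L^2$-invariants by their finite-dimensional analogues," *Geom. Funct. Anal.*, 1994.

[18] E. Karipidis, N. D. Sidiropoulos, and Z.-Q. Luo, "Far-field multicast beamforming for uniform linear antenna arrays," *IEEE Trans. Signal Process.*, 2007.

[19] R. Bhatia, *Matrix Analysis*. Springer, 1997.

[20] D. P. Palomar and S. Verdú, "Gradient of mutual information in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, 2006.

[21] N. P. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*. American Mathematical Society, 2008, Appendix A.
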